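\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

\title{Arithmetic properties of theta series of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghidelli showed that, for $\ell=3,4$ and every integer $q\ge2$, the number $\sum_n q^{-n^\ell}$ is not algebraic of degree at most $\ell$. We prove the same for every $\ell\ge5$ and all but finitely many $q$. The proof needs no long gaps between sums of $\ell$-th powers. It shows that a relation at a large base would make the number of representations in Waring's problem nearly periodic, which is incompatible with the size of the local densities.
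\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For integers $\ell\ge3$ and $q\ge2$ let
\[
\theta_\ell(q)=\sum_{n=0}^\infty q^{-n^\ell}.
\]
All these numbers are expected to be transcendental. It is known that none of them is algebraic of degree less than $\ell$. Ghidelli \cite{Gh} excluded the degree $\ell$ as well when $\ell\in\{3,4\}$. We treat all the remaining exponents.

\begin{theorem}\label{main}
Let $\ell\ge5$. For all but finitely many integers $q\ge2$, the number $\theta_\ell(q)$ is either transcendental or algebraic of degree at least $\ell+1$.
\end{theorem}

We call $q$ \emph{exceptional} if $\theta_\ell(q)$ is algebraic of degree at most $\ell$. Proposition \ref{quant} bounds the exceptional bases in terms of the density of the sums of $\ell$ nonnegative $\ell$-th powers, and shows that there are none if this density is zero. Since the density is unknown, Theorem \ref{main} is ineffective. We have not been able to show that the exceptional set is empty, and transcendence remains open.

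\subsection{Notation}
We fix $\ell\ge5$ and write $\N=\{0,1,\dots\}$. Let $r_s(n)$ count the $x\in\N^s$ with $x_1^\ell+\dots+x_s^\ell=n$, and put $r=r_\ell$. Let $r^*(n)$ count those representations in $r(n)$ whose coordinates have greatest common divisor $1$. The supports of $r$, $r^*$ and $r_{\ell-1}$ are denoted by $\cS$, $\cS^*$ and $\cZ$. Implied constants depend \emph{only on $\ell$}. The terms $o(1)$ and the words ``large enough'' may depend on all fixed data.

\section{The method and earlier work}

The bound $\deg\theta_\ell(q)\ge\ell$ goes back to Erd\H os \cite{Er}. It also follows from the work of Bailey, Borwein, Crandall and Pomerance \cite{BBCP} in base $2$, and from that of Bradshaw \cite[Theorem 2.0.1]{Br}. Kaneko, Suzuki and Tachiya \cite{KST} give a recent account that includes Pisot and Salem bases. These proofs use that the sums of fewer than $\ell$ perfect $\ell$-th powers have density zero.

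For $\ell$ summands the density is conjectured to be positive \cite{DHL}. Ghidelli \cite{Gh} reached degree $\ell$ by means of his theorem \cite{Gh2} that sums of three cubes, and sums of four fourth powers, have arbitrarily long gaps. The corresponding statement for $\ell\ge5$ is open, and we neither prove nor use it.

Our argument has three steps. A relation of degree $\ell$ implies that $\cS$ has positive density, and that $r$ agrees with a \emph{locally} periodic sequence outside a set of density $O(1/q)$ (Section \ref{s:tails}). The trivial inequality $r(t^\ell n)\ge r(n)$, applied with large primes $t$, then forces the local patterns to agree with each other over long ranges (Section \ref{s:dil}). If $q$ is large, it follows that $\cS^*$ nearly fills some arithmetic progression. This is impossible, because representations come in groups of $\ell!$ and the local densities are too small (Sections \ref{s:prim} and \ref{s:local}).

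The integrality of the tails and the idea of Lemma \ref{positive} come from \cite{Er,BBCP}, and tail-norms are averaged over progressions in \cite{Gh}. The passage from short to long intervals by multiplication by primes is inspired by Matom\"aki and Radziwi\l\l\ \cite{MR}. Applying the Cauchy--Davenport theorem to large Fourier coefficients, as in Lemma \ref{gauss}, is a known device; compare \cite{Lev}.

\section{Tails and locally periodic digits}\label{s:tails}

Put $\gamma=1/(2\ell)$ and
\[
y(n)=\sum_{j\ge0}r(n+j)2^{-j}.
\]
Call $n$ \emph{remote} if $|n-z|>n^\gamma$ for all $z\in\cZ$. Since $\cZ$ has $O(X^{1-1/\ell})$ elements up to $X$, all but $O(X^{1-\gamma})$ integers up to $X$ are remote.

\begin{lemma}\label{mean}
Let $t=1$ or let $t>\ell$ be prime. If $X\ge t^{\ell^2}$, then $\sum_{m\le X}y(t^\ell m)\ll X$.
\end{lemma}

\begin{proof}
The congruence $x_1^\ell+\dots+x_\ell^\ell\equiv j\pmod{t^\ell}$ has at most $(\ell^2+1)t^{\ell(\ell-1)}$ solutions. Indeed, at most $t^{\ell(\ell-1)}$ of them have all coordinates divisible by $t$, and a unit coordinate has at most $\ell$ possible values once the others are given. Let $Y=(t^\ell X+j)^{1/\ell}\ge t^\ell$. Each solution has at most $(2Y/t^\ell)^\ell$ lifts to $[0,Y]^\ell$. Hence $\sum_{m\le X}r(t^\ell m+j)\ll X+j$. Multiply by $2^{-j}$ and sum over $j$.
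\end{proof}

In the rest of this section and in the next one, $q$ is exceptional. Multiplying a relation by a power of $\theta_\ell(q)$, we may write
\[
\sum_{s=0}^\ell a_s\theta_\ell(q)^s=0,\qquad a_s\in\Z,\qquad a:=a_\ell\ge1.
\]
Let $R(n)=\sum_s a_sr_s(n)$, so that $\sum_n R(n)q^{-n}=0$ and $R(n)=a\,r(n)$ for $n\notin\cZ$. Define
\[
I(n)=\sum_{j\ge1}R(n+j)q^{-j},\qquad x(n)=\sum_{j\ge1}r(n+j)q^{-j}.
\]
Then $I(n)=-\sum_{k\le n}R(k)q^{n-k}$ is an integer, and
\begin{equation}\label{rec}
I(n)=qI(n-1)-a\,r(n)\qquad(n\notin\cZ).
\end{equation}
The $r_s$ grow at most polynomially. So, for $n$ large enough,
\begin{equation}\label{approx}
|I(n)-a\,x(n)|<\tfrac12\qquad\text{if }\cZ\cap(n,n+\tfrac12n^\gamma]=\emptyset.
\end{equation}
In particular $I(n)\ge0$ for such $n$.

\begin{lemma}\label{positive}
The lower density of $\cS$ is $\gg1/\log(2a)$.
\end{lemma}

\begin{proof}
Let $z<z'$ be large consecutive elements of $\cZ$, and let $z''=z'-(z')^\gamma$. Suppose that $z\le n<z''$ and $I(n)=0$. By \eqref{rec} and the nonnegativity of $I$, induction gives $I(k)=r(k)=0$ for $n<k\le z''$. But $z+v^\ell\in\cS$ for all $v\in\N$, so $z''-n\ll(z'-z)^{1-1/\ell}$.

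Thus $I(n)\ge1$, and hence $x(n)>1/(2a)$, for all but $O((z')^\gamma+(z'-z)^{1-1/\ell})$ integers $n\in[z,z')$. By H\"older's inequality, these exceptions add up to $o(X)$ as $z$ runs over $\cZ\cap[0,X]$. So $x(n)>1/(2a)$ on a set of density $1$.

If $\cS$ misses the interval $(n,n+J)$, then $x(n)\le2^{-J}y(n+J)$. By Lemma \ref{mean} we can choose $J\ll\log(2a)$ such that $2^{-J}y(n+J)>1/(2a)$ holds only on a set of upper density at most $1/2$. Then $\cS$ has lower density at least $1/(2J)$.
\end{proof}

Let $P=\varphi(a)$ and $D(n)=\lfloor q\{I(n-1)/a\}\rfloor$, where the braces denote the fractional part.

\begin{lemma}\label{digits}
There is $n_0$ such that the following hold for all remote $n\ge n_0$.
\begin{enumerate}
\item[(i)] $D(n')=D(n)$ whenever $n'\equiv n\pmod P$ and $|n'-n|\le\frac12n^\gamma$.
\item[(ii)] $D(n)=r(n)$ if $y(n)\le q/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
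By \eqref{rec} we have $I(k)\equiv qI(k-1)\pmod a$ for $|k-n|\le n^\gamma$. Also $q^{j+P}\equiv q^j\pmod a$ for $j\ge a$. This gives (i).

If $y(n)\le q/4$, then $x(n-1)\le y(n)/q\le\frac14$ and $x(n)\le2y(n)/q\le\frac12$. By \eqref{approx}, both $I(n-1)$ and $I(n)$ lie in $[0,a)$. Now (ii) follows from $qI(n-1)/a=r(n)+I(n)/a$.
\end{proof}

Call $n$ \emph{ordinary} if it is remote, $n\ge n_0$ and $y(n)\le q/4$. The non-remote integers up to $t^\ell X$ number $O(t^\ell X^{1-\gamma})$. Together with Lemma \ref{mean}, this gives an $X_0$, independent of $t$, such that
\begin{equation}\label{ordinary}
\#\{m\le X:\ t^\ell m\text{ is not ordinary}\}\ll X/q\qquad(X\ge X_0t^{2\ell^2})
\end{equation}
for $t=1$ and for every prime $t>\ell$.

\section{Dilations and approximate periodicity}\label{s:dil}

We need one analytic input. For fixed $Q\ge1$ and $A>0$, uniformly in $|\tau|\le X^A$,
\begin{equation}\label{VK}
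\sum_{\substack{p\le X\\ p\equiv1\ (Q)}}p^{i\tau}\log p=\frac{X^{1+i\tau}}{\varphi(Q)(1+i\tau)}+o(X)\qquad(X\to\infty).
\end{equation}
This is a standard consequence of the Vinogradov--Korobov zero-free region for Dirichlet $L$-functions \cite[Theorem 1.1]{Kh}. One applies Perron's formula, as in \cite[Lemma 2.3]{So}, to each character modulo $Q$.

\begin{definition}
Put $h=1/q$. A \emph{$Q$-pair} is a pair of positive integers $(n,n')$ with $n<n'\le(1+h)n$ and $n'\equiv n\pmod Q$. Its \emph{weight} is $Q/(hn^2)$. For a function $\phi$ on the positive integers, let
\[
\Delta_Q(\phi)=\limsup_{N\to\infty}\frac1{\log N}\sum\frac Q{hn^2},
\]
where the sum is over the $Q$-pairs with $n\le N$ and $\phi(n)\ne\phi(n')$.
\end{definition}

The pairs with a given first member $n$ have total weight at most $1/n$. Those with a given second member $n'$ have total weight at most $2/n'$. Hence the pairs that meet a set of upper density $\eta$ contribute at most $3\eta$ to $\Delta_Q$.

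\begin{proposition}\label{periodic}
If $Q$ is a multiple of $P$, then $\Delta_Q(r)\ll q^{-1/2}$.
\end{proposition}

\begin{proof}
Let $K=\lceil\sqrt q\,\rceil$ and $F(n)=\min\{D(n),K\}$. Let $N$ be large, $U=\log N$ and $T=N^{1/q}$. For $b\in\Z/Q\Z$ and real $v\ge1$, let $n_b(v)$ be the least integer $\ge v$ in the class $b$. Define
\[
f_b(u)=F(n_b(e^u))\quad(0\le u\le U),\qquad f_b(u)=0\quad\text{otherwise}.
\]
We give the space of points $(b,u)$ the measure $Q^{-1}\sum_b\int du$, and write $\|\cdot\|$ for its $L^1$-norm. For $m\ge2Q$, the set where $n_b(e^u)=m$ has measure $Q^{-1}\log\frac m{m-Q}\le2/m$.

\emph{Step 1: invariance under dilations.}
Let $t\in(T,2T]$ be a prime with $t\equiv1\pmod Q$, and let $\lambda_t=\ell\log t$. Suppose that $0\le u\le U-\lambda_t$, that $m=n_b(e^u)\ge T^{3\ell^2}$, and that $m$ and $t^\ell m$ are both ordinary.

The integer $n_b(e^{u+\lambda_t})$ is congruent to $t^\ell m$ modulo $Q$. It differs from $t^\ell m$ by at most $Qt^\ell\le\frac12(t^\ell m)^\gamma$. By Lemma \ref{digits},
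\[
D(n_b(e^{u+\lambda_t}))=D(t^\ell m)=r(t^\ell m)\ge r(m)=D(m).
\]
So $f_b(u+\lambda_t)\ge f_b(u)$. This inequality is trivial for $u\notin[0,U]$. By \eqref{ordinary} and partial summation, and since $\log T=U/q$, it fails only on a set of measure $O(U/q)$.

The functions $f_b$ and $f_b(\cdot+\lambda_t)$ have the same integral. So the positive and negative parts of their difference have equal integrals, and
\begin{equation}\label{inv}
\|f(\cdot+\lambda_t)-f\|\ll KU/q.
\end{equation}

\emph{Step 2: invariance under small shifts.}
Let $g_b$ be the average of $f_b(\cdot+\lambda_t)$ over these primes $t$, with weights proportional to $\log t$. Then $\|g-f\|\ll KU/q$ by \eqref{inv}. The Fourier transforms satisfy $\widehat g_b=\widehat f_b\,\omega$, where $\omega(\tau)$ is the corresponding average of $t^{i\ell\tau}$. By \eqref{VK},
\[
|\omega(\tau)|\ll(1+|\tau|)^{-1}+o(1)\qquad(|\tau|\le N^2).
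\]
Let $0\le v\le h$. In this range of $\tau$ we get $|\omega(\tau)(e^{iv\tau}-1)|\ll h$, once $N$ is large enough. For $|\tau|>N^2$ we use $|\widehat f_b(\tau)|\ll KN/|\tau|$, which holds because $f_b$ has total variation $O(KN)$. Plancherel's theorem gives
\[
\int|g_b(u+v)-g_b(u)|^2\,du\ll h^2K^2U+K^2.
\]
The integrand is supported in an interval of length at most $2U$. By the Cauchy--Schwarz inequality, $\|g(\cdot+v)-g\|\ll hKU$. Therefore
\begin{equation}\label{shift}
\|f(\cdot+v)-f\|\ll KU/q\qquad(0\le v\le h).
\end{equation}

\emph{Step 3: return to the integers.}
Let $(n,n')$ be a $Q$-pair in the class $b$, with $n$ large enough and $n'\le N$. The points $(u,u')$ with $n_b(e^u)=n$ and $n_b(e^{u'})=n'$ form a rectangle of area at least $Q^2/(2n^2)$. On it $0\le u'-u\le h$, because $\log(1+h)<h$. Averaging \eqref{shift} over $v\in[0,h]$, we obtain $\Delta_Q(F)\ll K/q$.

Finally, $F(n)=r(n)$ when $n$ is ordinary and $r(n)\le K$. By \eqref{ordinary} and Lemma \ref{mean}, the other integers have upper density $O(1/q+1/K)$. Thus $\Delta_Q(r)\ll K/q+1/K\ll q^{-1/2}$.
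\end{proof}

\begin{proposition}\label{periodic*}
There is a modulus $Q$ with $\Delta_Q(r^*)\ll q^{-1/2}$.
\end{proposition}

\begin{proof}
Take $Q=P\,(q!)^\ell$. By M\"obius inversion, $r^*(n)=\sum_{t^\ell\mid n}\mu(t)r(n/t^\ell)$. Let $(n,n')$ be a $Q$-pair with $r^*(n)\ne r^*(n')$. For $t\le q$, the conditions $t^\ell\mid n$ and $t^\ell\mid n'$ are equivalent. So one of two cases occurs.

In the first case, $n$ or $n'$ is divisible by $t^\ell$ for some $t>q$. In the second case, $(n,n')=(t^\ell m,t^\ell m')$ with $t\le q$ and $r(m)\ne r(m')$. Then $(m,m')$ is a $(Q/t^\ell)$-pair whose weight is $t^\ell$ times that of $(n,n')$. Hence
\[
\Delta_Q(r^*)\le3\sum_{t>q}t^{-\ell}+\sum_{t\le q}t^{-\ell}\Delta_{Q/t^\ell}(r).
\]
Each $Q/t^\ell$ is a multiple of $P$, so Proposition \ref{periodic} applies.
\end{proof}

\section{Primitive sums of powers in progressions}\label{s:prim}

Let $\sigma^*(b,Q)$ be $Q^{1-\ell}$ times the number of $x\in(\Z/Q\Z)^\ell$ with $\sum x_i^\ell\equiv b$ and $\gcd(x_1,\dots,x_\ell,Q)=1$. Put
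\[
\Lambda_\ell=\frac{\Gamma(1+1/\ell)^\ell}{\ell!}\,\sup_{b,Q}\sigma^*(b,Q).
\]
Let $\delta$ be the upper logarithmic density of $\cS$.

\begin{proposition}\label{lower}
If $\Lambda_\ell<1$, then $\Delta_Q(r^*)\ge(1-\Lambda_\ell)\delta/\zeta(\ell)$ for every $Q$.
\end{proposition}

\begin{proof}
The number of $x\in\N^\ell$ in a given class modulo $Q$ with $\sum x_i^\ell\le X$ is asymptotic to $\Gamma(1+1/\ell)^\ell X/Q^\ell$. Only $O(X^{1-1/\ell})$ integers up to $2X$ have a representation with two equal coordinates. Every other element $n'$ of $\cS^*$ has $r^*(n')\ge\ell!$. So each class modulo $Q$ contains at most $(\Lambda_\ell+o(1))hX/Q$ elements of $\cS^*\cap(X,(1+h)X]$.

It follows that, for $n\in\cS^*$, the $Q$-pairs $(n,n')$ with $n'\notin\cS^*$ have total weight at least $(1-\Lambda_\ell-o(1))/n$. Every positive element of $\cS$ has the form $t^\ell n$ with $n\in\cS^*$. Hence $\cS^*$ has upper logarithmic density at least $\delta/\zeta(\ell)$.
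\end{proof}

\section{Bounds for the local densities}\label{s:local}

This section is independent of the previous ones, and proves the following.

\begin{proposition}\label{Lambda}
We have $\Lambda_\ell<1$ for every $\ell\ge5$.
\end{proposition}

\subsection{Reduction to prime moduli}
Let $p^\nu\,\|\,\ell$. Put $\kappa=\nu+2$ if $p=2$ and $\nu\ge1$, and $\kappa=\nu+1$ otherwise. Let $s_p\ge1$ be $p^\kappa$ times the largest probability of a value of $x_1^\ell+\dots+x_\ell^\ell$, for $x$ uniform in $(\Z/p^\kappa\Z)^\ell$.

For a unit $c$ and $j\ge\kappa$, the number of solutions of $x^\ell\equiv c\pmod{p^j}$ depends only on $c\bmod p^\kappa$. So $\sigma^*(b,p^j)=\sigma^*(b,p^\kappa)$ for $j\ge\kappa$. For $1\le j<\kappa$, the number $\sigma^*(b,p^j)$ is an average of such values. By the Chinese remainder theorem,
\begin{equation}\label{prod}
\sup_{b,Q}\sigma^*(b,Q)\le\prod_ps_p.
\end{equation}
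To each prime $p$ we attach
\[
d=\gcd(\ell,p-1),\qquad m=d-1,\qquad k=(p-1)/d,\qquad k'=\operatorname{lcm}(2,k),
\]
and
\[
G(c)=\sum_{x\bmod p}e^{2\pi icx^\ell/p},\qquad\psi(c)=|G(c)|/p,\qquad E_p=\sum_{c\ne0}\psi(c)^\ell.
\]
Reduction modulo $p$ and Fourier inversion give $s_p\le p^{\kappa-1}(1+E_p)$. If $d=1$, then $E_p=0$.

If $k=1$, we use instead $s_p\le p^{\kappa-1}\cdot p/2$. To see this, note that a sum of $d=p-1$ of the powers is binomially distributed modulo $p$, with largest probability $(d/p)^d\le\frac12$. Further independent summands cannot increase this probability.

For the other primes we use the nonincreasing function
\[
\Phi(u)=\cos\frac{\pi u}{4+2.2u}\quad(0\le u<2),\qquad\Phi(u)=u^{-1/2}\quad(u\ge2).
\]

\begin{lemma}\label{gauss}
If $d,k\ge2$, then $E_p\le m\,\Phi(k'/m)^{\ell-2}$.
\end{lemma}

\begin{proof}
Parseval's identity gives $\sum_{c\ne0}\psi(c)^2=m(p-1)/p<m$. So it suffices to show that $\psi(c)\le\Phi(u)$ for $c\ne0$, where $u=k'/m$. Let $H$ be the group of nonzero $\ell$-th powers. The function $\psi$ is constant on $\pm cH$, which has $k'$ elements. Hence $\psi(c)^2\le1/u$, which settles the case $u\ge2$.

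Let $u<2$ and $\beta=\pi u/(4+2.2u)<\pi/4$, and suppose that $\psi(c)>\cos\beta$. Put $n=\lfloor\pi/(2\beta)\rfloor=\lfloor2/u+1.1\rfloor$. If $k$ is even, then $n\le d$. If $k$ is odd, then $3\le k<m$, so $d\ge6$ and $n\le m/3+1.1\le d/2$. In both cases $nk'\le p-1$.

The function $\arccos\psi$ is subadditive, by the triangle inequality for angles between lines in a Hilbert space. By the Cauchy--Davenport theorem, for $j\le n$ the $j$-fold sumset of $\{0\}\cup\pm cH$ has at least $jk'$ nonzero elements. On all of them $\psi\ge\cos j\beta$. Writing $\xi=2n+1-\pi/\beta\in(-1,1]$, we get
\[
\frac1u>\sum_{j=1}^n\cos^2j\beta=\frac\pi{4\beta}-\frac12-\frac14\Big(\frac{\sin\xi\beta}{\sin\beta}-\xi\Big).
\]
The last bracket is at most $\beta/\sin\beta-1<0.2$. So the right side exceeds $\pi/(4\beta)-0.55=1/u$, a contradiction.
\end{proof}

Define
\[
L_\ell=\sum_{p-1\mid\ell}\log\frac p2,\qquad
B_\ell=L_\ell+\sum_{p:\ d,k\ge2}\log\big(1+m\,\Phi(k'/m)^{\ell-2}\big).
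\]
We have $\prod_pp^{\kappa-1}\le2\ell$. Also $\Gamma(1+1/\ell)^\ell\le\Gamma(6/5)^5<0.66$, by log-convexity. So $\Lambda_\ell\le1.32\,e^{B_\ell}/(\ell-1)!$, and it is enough to prove that
\begin{equation}\label{goal}
B_\ell\le\log(\ell-1)!-0.3.
\end{equation}
We do so for $\ell\ge7$, and treat $\ell=5,6$ directly from \eqref{prod}.

\subsection{The exponents $\ell\ge50$}
Let $s=\ell/2-1$ and $J=\int_0^\infty\Phi(u)^s\,du$. We use the inequality $\log(1+y)\le0.805\sqrt y$ and ignore primality. For fixed $d$, the sum of $\Phi(k'/m)^s$ is at most $mJ/2$ over even $k$, and at most $mJ/4$ over odd $k\ge3$.

Write $e=\ell/d$, so that $\gcd(k,e)=1$. If $\ell$ is odd then $k$ is even, and if $\ell$ is even then $d$ is even. Thus
\[
B_\ell\le L_\ell+c_\ell Z_\ell\,\ell,\qquad c_\ell=0.805\sqrt\ell\,J,
\]
where $Z_\ell=\frac12\sum_{e\mid\ell}e^{-3/2}$ for odd $\ell$, and
\[
Z_\ell=\frac34\sum_{\substack{e\mid\ell/2\\ e\text{ odd}}}e^{-3/2}+\frac14\sum_{\substack{e\mid\ell/2\\ e\text{ even}}}e^{-3/2}\qquad\text{for even }\ell.
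\]

For $u<2$ and $\beta$ as above, $du/d\beta=\frac4\pi(1-2.2\beta/\pi)^{-2}\le\frac4\pi(1+1.41\beta+4.3\beta^2)$. Since $\cos\beta\le\exp(-\beta^2/2)$, we obtain
\[
J\le\frac{1.596}{\sqrt s}\Big(1+\frac{4.3}s\Big)+\frac{1.796}s+\frac{2^{2-s/2}}{s-2}.
\]

If $\ell$ is odd, then $L_\ell=0$. If $\ell=2n$, then $n$ has at most $\sqrt{3n}$ divisors, and so
\[
L_\ell\le\sum_{j\mid n}\log(j+\tfrac12)\le\tfrac12\sqrt{3n}\log n+\tfrac12(1+\log n).
\]
Finally $Z_\ell\le0.887\sum_{e\mid\ell,\ e\text{ odd}}e^{-3/2}$, and an even $\ell<210$ has at most two odd prime factors. These estimates, with a direct evaluation of $Z_\ell$ for even $\ell\le70$, give the following table.
\[
\begin{array}{l|ccc|c}
\ell&c_\ell\le&Z_\ell\le&L_\ell/\ell\le&(\log(\ell-1)!-0.3)/\ell\ge\\\hline
\text{odd},\ \ge51&2.62&0.85&0&2.88\\
\text{even},\ 50\text{ to }70,\ \ne60&2.62&0.93&0.33&2.88\\
60&2.51&1.09&0.31&3.07\\
\text{even},\ 72\text{ to }208&2.42&1.21&0.30&3.25\\
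\text{even},\ \ge210&2.42&1.50&0.30&4.30
\end{array}
\]
In each row $c_\ell Z_\ell+L_\ell/\ell$ is less than the last entry, which proves \eqref{goal}.

\subsection{The exponents $7\le\ell\le49$}
Here \eqref{goal} is a finite computation. Indeed, the terms of $B_\ell$ with $k'\ge2m$ are at most $m(m/k')^{\ell/2-1}$, so the tail of the series is bounded by an integral. For the smallest exponents, summing over the primes gives
\[
\begin{array}{c|cccccc}
\ell&7&8&9&10&11&12\\\hline
B_\ell\le&5.6&7.7&9.3&11.4&7.0&15.7\\
\log(\ell-1)!\ge&6.5&8.5&10.6&12.8&15.1&17.5
\end{array}
\]

Let $13\le\ell\le49$. The terms with $k'\ge m$, together with the term $\log\frac32$ from $p=3$, contribute less than $9$, even if primality is ignored. (For $\ell=14$, for example, this sum is about $8.0$.) Every other term is at most $\log d$. Hence
\begin{equation}\label{count}
B_\ell\le9+\sum_{d\mid\ell,\ d\equiv\ell\ (2)}n_d\log d,
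\end{equation}
where $n_d$ is the number of primes $kd+1$ with $k'<d-1$.

For odd $d\ge3$ we have trivially $n_d\le(d-3)/2$, and moreover $n_{13}=3$ and $n_{15}=4$. For even $d$ the values are
\[
\begin{array}{c|cccccccccccc}
d&2&4&6&8&10&12&14&16&18&20&22&24\\
n_d&0&1&2&1&4&5&4&4&6&6&6&6\\\hline
d&26&28&30&32&34&36&38&40&42&44&46&48\\
n_d&6&8&12&8&9&12&8&11&15&8&13&13
\end{array}
\]
Inserting these in \eqref{count} proves \eqref{goal}. The closest case is $\ell=20$, where $37.6<39.0$.

\subsection{The exponent $5$}
We need $\prod s_p<120/\Gamma(6/5)^5=183.8\ldots$. Only $p=5$ and the primes $p\equiv1\pmod{10}$ contribute. The fifth powers are $0,\pm1,\pm7$ modulo $25$, and $0,\pm1$ modulo $11$. Counting gives
\[
s_5=221/125<1.77,\qquad s_{11}=35025/11^4<2.40.
\]
On the five cosets of $H$, the values of $G$ are, to two decimals,
\begin{align*}
p=31&:\quad19.56,\ 3.28,\ -1.80,\ -9.48,\ -11.55,\\
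p=41&:\quad16.31,\ 7.08,\ 3.23,\ -4.98,\ -21.65.
\end{align*}
So $s_{31}\le1.66$ and $s_{41}\le1.42$.

In general $G(c)$ is a sum of four Gauss sums of modulus $\sqrt p$. There are $52$ quadruples of nontrivial quintic characters with trivial product. Hence $\sum_{c\ne0}G(c)^4\le52p^3$ and $E_p\le208p^{-3/2}$. In particular $s_{61}\le1.44$ and $s_{71}\le1.35$.

The sum of $p^{-3/2}$ over $p\equiv1\pmod{10}$ with $100<p<1000$ is less than $0.0062$. Over all integers beyond $1000$ that are congruent to $1$ or $11$ modulo $30$, it is less than $0.0043$. Therefore
\[
\prod s_p\le1.77\cdot2.40\cdot1.66\cdot1.42\cdot1.44\cdot1.35\cdot\exp(208\cdot0.0105)<174.
\]

\subsection{The exponent $6$}
We need $\sum\log s_p<\log(720/\Gamma(7/6)^6)=7.029\ldots$. Counting gives
\[
s_2=\tfrac52,\qquad s_3=\tfrac{80}{27},\qquad s_7=6^6/7^5,\qquad s_{13}=1050841/13^5.
\]
For $p\equiv5\pmod6$ we have $E_p=(p-1)/p^3$, and the product of these $s_p$ is less than $1.06$. So the primes considered so far contribute less than $4.13$.

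Let $p\equiv1\pmod6$, and let $\chi$ be a cubic character modulo $p$, with Gauss sum $\sqrt p\,e^{i\phi_0}$. Put $\chi(2)=w=e^{i\alpha}$. By the Hasse--Davenport product formula (see \cite{BEW}), the six values of $G(c)/\sqrt p$ are
\[
2\cos\phi\pm i^{(p-1)/2}\big(1+2\cos(2\phi-\alpha)\big),\qquad\phi\in\phi_0+\tfrac{2\pi}3\Z.
\]
Taking the mean of the sixth powers of their moduli gives $E_p=(p-1)M_p/p^3$, with
\[
M_p=161+\epsilon\big(56+25(w+\bar w)\big)+2\operatorname{Re}\Big[\big(51+\epsilon(8+14w+3\bar w)\big)v+v^2\Big].
\]
Here $\epsilon=15$ or $3$ according as $p\equiv1$ or $7\pmod{12}$, and $v=e^{6i\phi_0}$ is the square of the Jacobi sum of $(\chi,\chi)$ divided by $p$. In the two cases, $M_p\le2605$ and $M_p\le733$ respectively. If $2$ is not a cube modulo $p$, these improve to $927$ and $371$. The formula also gives
\[
\begin{array}{c|ccccccc}
p&19&31&37&43&61&67&73\\
M_p\le&337&293&903&414&580&209&356\\\hline
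p&79&97&103&109&127&157&\\
M_p\le&306&849&292&918&624&1431&
\end{array}
\]
Use these values where they are available, and the four general bounds elsewhere. Then $\sum\log(1+E_p)$ is less than $2.21$ over $19\le p\le157$, and less than $0.39$ over $157<p<1000$. Over $p>1000$ it is at most $(2605+733)/(12\cdot997)<0.28$. The total is less than $7.01$. This completes the proof of Proposition \ref{Lambda}.

\section{Proof of Theorem 1.1}

We prove a more precise statement. Recall that $\delta$ is the upper logarithmic density of the set of sums of $\ell$ nonnegative $\ell$-th powers.

\begin{proposition}\label{quant}
For each $\ell\ge5$ there is a constant $C=C(\ell)$ with the following properties.
\begin{enumerate}
\item[(i)] If $\delta=0$, then no base is exceptional.
\item[(ii)] If $\delta>0$, then every exceptional base satisfies $q\le C\delta^{-2}$.
\item[(iii)] Suppose that, for some integer $q_1\ge2$, the number $\theta_\ell(q_1)$ is a root of an integer polynomial of degree at most $\ell$ with leading coefficient $a\ge1$. Then every exceptional base, including $q_1$, is at most $C(\log2a)^2$.
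\end{enumerate}
\end{proposition}

\begin{proof}
If some base is exceptional, then Lemma \ref{positive} gives $\delta\gg1/\log(2a)>0$. This proves (i), and shows that (iii) follows from (ii).

Let $q$ be exceptional, and take $Q$ from Proposition \ref{periodic*}. By Propositions \ref{lower} and \ref{Lambda},
\[
\delta\ll\Delta_Q(r^*)\ll q^{-1/2}.
\]
The implied constants depend only on $\ell$, so (ii) follows.
\end{proof}

The number $\delta$ does not depend on $q$. So in both cases (i) and (ii) the exceptional set is finite, and Theorem \ref{main} is proved.

\end{document}
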